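\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp locking conditions for single-atom synchronization feedbacks with partial detection and no dead time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
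Mirrahimi and Rouchon lock a probe to the transition of a single atom by correcting its frequency at detector clicks. They proved mean-square bounds for a perfect detector and a long dead time, and conjectured that neither assumption is needed. We prove this conjecture for both of their systems and find the exact asymptotic variance of the detuning. For the two-level system we determine the admissible range of detunings, which is strictly larger than theirs, and give a locking criterion for arbitrary field amplitudes. For the $\Lambda$-system we remove the restrictions on the detuning range and on the modulation frequency, lower the variance from $O(\epsilon^2)$ to its true order $\epsilon^4$, and find the critical gain above which locking is lost. These results also hold for the three-level model without adiabatic elimination.
\end{abstract}

\section{Introduction}

An atomic frequency standard keeps a probe in resonance with an atomic transition. With a vapor cell, this can be done by modulating the probe and demodulating a continuous detector signal, that is, by extremum seeking \cite{AK}. A single atom follows a jump dynamics \cite{DCM,HR} and supplies only a sequence of clicks. Mirrahimi and Rouchon \cite{MR} showed that the clicks suffice: at a click, one shifts the probe frequency by a gain $\delta$ times a sinusoid of the modulation phase.

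Let $\Delta_N$ be the detuning after $N$ corrections, confined to $[-C,C]$, and let $\omega$ be the modulation frequency. The two theorems of \cite{MR} (we follow the arXiv version) assert that
\begin{equation}\label{eq:MR}
\limsup_{N\to\infty}\EE(\Delta_N^2)=O(\epsilon^2).
\end{equation}
The first concerns a two-level atom with field amplitudes of order $\epsilon$, and requires $\delta\sim\epsilon^2$ and $4C^2+1<4\omega^2$. The second concerns an adiabatically reduced $\Lambda$-system with modulation depth $\epsilon$, and requires $\delta\sim\epsilon^3$, $1/\omega\sim\epsilon^2$ and $C<1/2$. Both assume that every photon is detected and that clicks arriving within a long dead time $T$ of the previous one are discarded. That paper closes with the conjecture that the theorems remain true for partial detection and $T=0$. Loops of the same kind for V- and $\Lambda$-systems are treated in \cite{MSR}. Kiilerich and M{\o}lmer studied the information that clicks carry about the detuning \cite{KM1}, and a different protocol that redraws the frequency at random after each click \cite{KM2}. We know of no work that settles the conjecture.

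We prove the conjecture and then determine when \eqref{eq:MR} holds and how far it is from the truth. For the two-level system, locking is decided by a potential $U$. In weak fields it occurs for $C<C_*$ and fails for $C>C_*$, where $C_*$ exceeds the bound of \cite{MR} (theorems~\ref{thm:weak} and~\ref{thm:strong}). For the $\Lambda$-system, no condition on $C$ or $\omega$ is needed. The variance is asymptotic to a constant times $\epsilon\delta$ when $\delta\ll\epsilon$, and there are two transitions at explicit values of $\delta/\epsilon$ (theorem~\ref{thm:lambda}).

Instead of waiting for the no-jump dynamics to settle, we solve the Poisson equation of the click phases by means of the master equation. Several of our tools are classical. Poisson equations and corrected test functions come from stochastic approximation \cite{BMP,KY}, as does the usual form of the variance under a small constant gain \cite{Pf,ZX}. The potential is a quasi-potential in the sense of \cite{FW}; see \cite{HLNW} for large deviations with state-dependent Markov noise. Power test functions for drifts of order $1/\Delta$ go back to Lamperti \cite{La}, and to \cite{GW,LW} in the Markov-modulated case. Our limits are singular, because the click rate and the width of the locking signal may vanish along with the gain, so we prove the estimates we need directly.

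Sections~\ref{sec:two} and~\ref{sec:lambda} present the two systems, their feedbacks and the results. Section~\ref{sec:chain} contains the tools common to both. The proofs are in sections~\ref{sec:ptwo} and~\ref{sec:plambda}. Throughout, $\av f$ is the mean of $f$ over $\TT=\mathbb R/2\pi\mathbb Z$. The letters $c$ and $K$ denote positive constants that may change from line to line and do not depend on the parameters being sent to a limit.

\section{The two-level system}\label{sec:two}

\subsection{Monte-Carlo trajectories}

Time is measured in lifetimes of the excited state $\ket e$, and $\phi=\omega t$ is the modulation phase. With $\bar u,\bar v,\omega>0$, put
\[
H=\tfrac\Delta2\sigma_z+\bar u\,\sigma_x+\bar v\cos\phi\,\sigma_y,\qquad L=\bra e,\qquad M=\imath H+\tfrac12L^\dag L .
\]
Jumps occur at the rate $L\rho L^\dag$. Each one is detected, independently, with probability $\eta\in(0,1]$. Write $\rho_*$ for the mean state after a jump and $\rho_c$ for the mean state after a detected jump, or click. Here $\rho_*=\rho_c=\ket g\bra g$. For fixed $\Delta$, the mean state obeys
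\begin{equation}\label{eq:master}
\dot\rho=\LL\rho:=-M\rho-\rho M^\dag+(L\rho L^\dag)\rho_* .
\end{equation}
The delay from one click to the next has density $\eta L\tilde\rho_tL^\dag$, where
\begin{equation}\label{eq:delay}
\dot{\tilde\rho}=\LL\tilde\rho-\eta(L\tilde\rho L^\dag)\rho_c,\qquad\tilde\rho_0=\rho_c .
\end{equation}
Let $P_\Delta(\phi,\cdot)$ be the law of the phase of the next click, given a click at phase $\phi$. Let $\lambda_\Delta(\phi)$ be the jump rate along the periodic solution of \eqref{eq:master}, and set $\mu_\Delta(f)=\av{\lambda_\Delta f}/\av{\lambda_\Delta}$.

\subsection{The synchronization feedback}

We use the loop of \cite{MR} with $T=0$. Fix $C>0$ and $\delta\in(0,1]$, and put $\chi(\phi)=\sin\phi$.
\begin{enumerate}
\item Start from any state of the atom and any $\Delta_0\in[-C,C]$.
\item At click number $N+1$, whose phase is $\phi_{N+1}$, set
\begin{equation}\label{eq:loop}
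\Delta_{N+1}=\operatorname{sat}\big(\Delta_N-\delta\chi(\phi_{N+1})\big).
\end{equation}
\end{enumerate}
The map $\operatorname{sat}$ is the identity on $[-C,C]$. Outside, it equals either $C$, as in \cite{MR}, or the nearest endpoint. All our results hold for both rules.

The pairs $(\Delta_N,\phi_N)$, $N\ge1$, form a Markov chain. By lemma~\ref{lem:chain} it converges to a stationary law $\PP_\infty$ that does not depend on the initial condition. We study
\[
\VV=\lim_{N\to\infty}\EE(\Delta_N^2)=\EE_\infty(\Delta^2).
\]

The error signal is $m(\Delta)=\mu_\Delta(\chi)$. For frozen $\Delta$, put
\begin{equation}\label{eq:Psi}
S_n=\sum_{j=1}^n\chi(\phi_j),\qquad\Psi(\Delta,p)=\lim_{n\to\infty}\tfrac1n\log\EE\,e^{-pS_n}.
\end{equation}
We shall see that $p\mapsto\Psi(\Delta,p)/p$, extended by continuity at $p=0$, has a unique zero $p_*(\Delta)$, which has the sign of $m(\Delta)$. The \emph{potential} is $U(x)=\int_0^xp_*(\Delta)\,d\Delta$.

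\subsection{Formal results}

For $\varsigma>0$ put
\begin{equation}\label{eq:A}
A_\Delta(\phi)=\frac{\imath}{\frac12+\imath\Delta}+\frac\varsigma2\left(\frac{e^{\imath\phi}}{\frac12+\imath(\Delta+\omega)}+\frac{e^{-\imath\phi}}{\frac12+\imath(\Delta-\omega)}\right).
\end{equation}
Let $U^0$ be the potential obtained when the phases are independent with density proportional to $|A_\Delta|^2$. Its derivative $p^0(\Delta)$ is the zero of $p\mapsto\av{|A_\Delta|^2(e^{-p\sin}-1)}/p$. For $\omega>1/2$ we shall see that $U^0$ has a unique positive zero $C_*=C_*(\omega,\varsigma)$, and that
\[
C_*>\sqrt{\omega^2-1/4}.
\]
For $\omega\le1/2$ we set $C_*=0$.

\begin{theorem}\label{thm:weak}
Fix $\eta\in(0,1]$ and $\omega,C>0$. Let $\bar u\to0$, $\bar v/\bar u\to\varsigma\in(0,\infty)$ and $\delta\to0$, with no relation between $\delta$ and $\bar u$.
\begin{enumerate}
\item If $C<C_*$, then
\[
\VV=\left(\frac{4(1+4\omega^2)^2+\varsigma^2(1+12\omega^2)}{64\,\varsigma\,\omega\,(4\omega^2-1)}+o(1)\right)\delta .
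\]
\item If $C>C_*$, then $\VV\to C^2$.
\end{enumerate}
\end{theorem}

The condition $4C^2+1<4\omega^2$ implies $C<C_*$. Taking $\delta\sim\epsilon^2$ therefore proves the conjecture for the two-level system. Neither $C_*$ nor the constant depends on $\eta$. As $\varsigma\to0$, the condition $C<C_*$ becomes $2C^2+1<4\omega^2$ (remark~\ref{rem:sqrt2}).

The next theorem makes no assumption on the amplitudes.

\begin{theorem}\label{thm:strong}
Fix $\eta\in(0,1]$ and $\bar u,\bar v,\omega,C>0$, and let $\delta\to0$. Under $\PP_\infty$, the variable $|\Delta|$ lies in any given neighborhood of the set of minimizers of $U$ on $[0,C]$, except with probability $O(e^{-c/\delta})$. Moreover:
\begin{enumerate}
\item If $U>0$ on $(0,C]$ and $m'(0)>0$, then $\VV=\big(s^2/(2m'(0))+o(1)\big)\delta$, with $s^2>0$ given by \eqref{eq:s}.
\item If $U$ takes a negative value on $(0,C]$, then $\liminf\VV>0$.
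\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:u}
Let $\bar u>0$ be arbitrary and put $\Gamma=\omega^2-\frac14-2\bar u^2(1+2\omega^2)/(1+\omega^2)$. For every small enough $\bar v$, case 1 of theorem~\ref{thm:strong} holds if $\Gamma>C^2$, and case 2 holds if $\Gamma<0$.
\end{corollary}

When the error signal points inward everywhere, we can also bound the transient and synchronize exactly.

\begin{proposition}\label{prop:rate}
In the setting of either theorem, assume $\Delta m(\Delta)\ge c\Delta^2$ on $[-C,C]$. In theorem~\ref{thm:weak} this holds when $4C^2+1<4\omega^2$. Then $\EE(\Delta_N^2)\le K(e^{-c\delta N}+\delta)$. With the decreasing gains $\delta_N=B/(N+B)$ and $B$ large enough, $\EE(\Delta_N^2)=O(1/N)$.
\end{proposition}

\section{The $\Lambda$-system}\label{sec:lambda}

\subsection{Monte-Carlo trajectories}

Fix $\alpha\in(0,\pi/2)$ and put
\[
\ket b=\cos\alpha\ket{g_1}+\sin\alpha\ket{g_2},\quad
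\ket d=-\sin\alpha\ket{g_1}+\cos\alpha\ket{g_2},\quad
\ket{b_\phi}=\ket b+\imath\epsilon\cos\phi\,\ket d .
\]
(Both signs of $\ket d$ occur in \cite{MR}; we take that of the dynamics to which its theorem refers.) We treat two models.
\begin{itemize}
\item The \emph{reduced model}, used in the theorem of \cite{MR}, lives on the span of $\ket{g_1},\ket{g_2}$. In the optical-pumping time scale, $H=\Delta\ket{g_2}\bra{g_2}$ and $L=\bra{b_\phi}$.
\item The \emph{full model}, used in the simulations of \cite{MR}, keeps the excited state. We take zero one-photon detuning and use the lifetime of $\ket e$ as time unit. Then
\[
H=\Delta\ket{g_2}\bra{g_2}+\Omega\big(\ket{b_\phi}\bra e+\ket e\bra{b_\phi}\big),\qquad L=\bra e .
\]
We assume $0<\Omega\le1$. Those simulations have $\Omega=\sqrt2/6$.
\end{itemize}
A jump ends in $\ket{g_j}$ with probability $\gamma_j>0$, where $\gamma_1+\gamma_2=1$. It is then detected with probability $\eta_j\in(0,1]$, and $j$ is not observed. Equations \eqref{eq:master} and \eqref{eq:delay} hold with
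\[
\eta=\sum_j\eta_j\gamma_j,\qquad\rho_*=\sum_j\gamma_j\ket{g_j}\bra{g_j},\qquad\rho_c=\frac1\eta\sum_j\eta_j\gamma_j\ket{g_j}\bra{g_j}.
\]
We put $\beta=\bra b\rho_*\ket b\in(0,1)$ and $\beta'=\eta\bra b\rho_c\ket b\in(0,\beta]$.

\subsection{The synchronization feedback}

The loop is \eqref{eq:loop} with $\chi(\phi)=\sin(2\alpha)\cos\phi$, again without dead time. We define $P_\Delta$, $\lambda_\Delta$, $\mu_\Delta$, $m$ and $\VV$ as before.

\subsection{Formal result}

The constants depend on two transfer functions:
\[
\begin{array}{lll}
\text{reduced model:}&\Theta=\dfrac{\imath\omega}{\frac12+\imath\omega},&\hat w(z)=\dfrac1{1+z};\\[3mm]
\text{full model:}&\Theta=\dfrac{2\imath\omega\,\Omega^2}{\Omega^2-\omega^2+\imath\omega/2},\quad&\hat w(z)=\dfrac{2\Omega^2}{(z+\frac12)(z^2+z+4\Omega^2)}.
\end{array}
\]
Set
\begin{gather*}
\DD=(1-\beta)\re\frac{\Theta}{1-\beta\hat w(\imath\omega)},\qquad
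\FF=1+\frac{2\beta'\hat w(\imath\omega)}{1-\beta\hat w(\imath\omega)},\qquad
\zeta=\frac{(1-\beta)\Theta^2}{|\Theta|^2(1-\beta\hat w(2\imath\omega))},\\
\sigma^2=\frac{|\Theta|^2\re\big(\FF(2+\zeta)\big)}{16\,\DD},\qquad
\kappa_*=\frac{4\DD}{\sin^2(2\alpha)\re\FF}.
\end{gather*}
When $\omega\to\infty$ in the reduced model, $\sigma^2$ and $\kappa_*$ stand for their limits
\begin{equation}\label{eq:limits}
\sigma^2=\frac{3-\beta}{16(1-\beta)},\qquad\kappa_*=\frac{4(1-\beta)}{\sin^2(2\alpha)} .
\end{equation}

\begin{theorem}\label{thm:lambda}
Consider either model, with any $C>0$ and any $\eta_1,\eta_2\in(0,1]$. Let $\omega>0$ be fixed; in the reduced model $\omega\to\infty$ is also allowed. Let $\epsilon\to0$ and $\delta\to0$ with $\delta/\epsilon\to\kappa\in[0,\infty]$. Then $\sigma^2$ and $\kappa_*$ are positive, and:
\begin{enumerate}
\item if $\kappa=0$, then $\VV=(\sigma^2+o(1))\,\epsilon\delta$;
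\item if $0<\kappa<\kappa_*/3$, then $c\epsilon^2\le\VV\le K\epsilon^2$;
\item if $\kappa_*/3\le\kappa\le\kappa_*$, then $\VV=\epsilon^{\kappa_*/\kappa-1+o(1)}$;
\item if $\kappa>\kappa_*$, then $\liminf\VV>0$.
\end{enumerate}
\end{theorem}

In the regime $\delta\sim\epsilon^3$, $1/\omega\sim\epsilon^2$ of \cite{MR}, the variance is thus exactly of order $\epsilon^4$, with the constant in \eqref{eq:limits}. This proves the conjecture for the $\Lambda$-system. The weaker bound \eqref{eq:MR} persists up to gains of order $\epsilon$.

\section{The chain of the clicks}\label{sec:chain}

This section applies to all three models. It uses two properties, verified in sections~\ref{sec:ptwo} and~\ref{sec:plambda} for $|\Delta|\le C+1$:
\begin{itemize}
\item[(H1)] the propagator of \eqref{eq:master} over a time $t$, restricted to traceless Hermitian matrices, has norm at most $Ke^{-ct}$;
\item[(H2)] $\av{\lambda_\Delta}>0$.
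\end{itemize}
By (H1), there is a unique periodic density matrix solving \eqref{eq:master}. Let $\rho_t$ be the solution issued from $\rho_c$ at phase $\phi$, and put
\[
r_\Delta(\phi,t)=L\rho_tL^\dag-\lambda_\Delta(\phi+\omega t).
\]
Differentiating \eqref{eq:master} with respect to $\Delta$ or to an amplitude produces traceless forcing terms. Hence $\lambda_\Delta$ and its derivatives in these parameters are bounded, and $r_\Delta$ and its derivatives decay exponentially in $t$. The constants depend on $\omega$ only through those of (H1).

Complex conjugation, combined with a change of sign of $\ket e$, turns the equations at $(\Delta,\phi)$ into those at $(-\Delta,\phi+\pi)$. Therefore
\begin{equation}\label{eq:sym}
\lambda_{-\Delta}(\phi+\pi)=\lambda_\Delta(\phi),\qquad P_{-\Delta}(\phi+\pi,E+\pi)=P_\Delta(\phi,E).
\end{equation}
Since $\chi(\phi+\pi)=-\chi(\phi)$, the function $m$ is odd.

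For a bounded function $f$ on $\TT$, with $f_0=f-\mu_\Delta(f)$, define
\[
G_\Delta f(\phi)=\eta\int_0^\infty r_\Delta(\phi,t)f_0(\phi+\omega t)\,dt-\frac\eta\omega\int_0^\phi\lambda_\Delta f_0 .
\]
This function is $2\pi$-periodic. As long as $\omega$ stays away from $0$, we have in supremum norm
\begin{equation}\label{eq:Gbound}
\|G_\Delta f\|\le K\|f\|,\qquad\|\partial_\Delta G_\Delta f\|\le K\big(\|f\|+|\partial_\Delta\mu_\Delta(f)|\big).
\end{equation}

\begin{lemma}\label{lem:chain}
The next click always comes, almost surely. The law $P_\Delta(\phi,\cdot)$ is continuous in $(\Delta,\phi)$ for total variation, and its density is positive almost everywhere. For each $\theta>0$,
\begin{equation}\label{eq:N}
\inf\{P_\Delta(\phi,E):\ |\Delta|\le C,\ \phi\in\TT,\ |E|\ge\theta\}>0 .
\end{equation}
For every bounded $f$,
\begin{equation}\label{eq:poisson}
P_\Delta(f+G_\Delta f)=\mu_\Delta(f)+G_\Delta f .
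\end{equation}
In particular $\mu_\Delta$ is the invariant law of $P_\Delta$. Finally, the closed-loop chain converges in total variation to a unique stationary law.
\end{lemma}

\begin{proof}
By (H1) and (H2), the mean number of clicks in a long enough window is positive for every initial state and phase. By compactness, the probability of a click in that window is bounded below. So the delay has an exponential tail, uniformly. Its density is continuous in $(\Delta,\phi,t)$, analytic in $t$ and not identically zero. This gives the continuity and positivity. The infimum over $E$ in \eqref{eq:N} is then positive and continuous in $(\Delta,\phi)$, which proves \eqref{eq:N}.

Freeze $\Delta$ and start from a click at phase $\phi\in\mathbb R$. Let $E_n(\phi)$ be the expected sum of $f_0$ over the later clicks that occur before the phase reaches $2\pi n$. Then
\[
E_n(\phi)=\eta\int_0^{(2\pi n-\phi)/\omega}\big(r_\Delta(\phi,t)+\lambda_\Delta(\phi+\omega t)\big)f_0(\phi+\omega t)\,dt .
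\]
Since $\av{\lambda_\Delta f_0}=0$, these functions are uniformly bounded and tend to $G_\Delta f(\phi)$. Conditioning on the first click and letting $n\to\infty$ gives $G_\Delta f=P_\Delta(f_0+G_\Delta f)$, which is \eqref{eq:poisson}. Integrating \eqref{eq:poisson} against an invariant law, which exists by compactness, identifies that law with $\mu_\Delta$.

Let $I=\{\chi\le-\frac12\max\chi\}$. By \eqref{eq:N}, the next $n$ phases all lie in $I$ with probability at least $c^n$. For $n$ large this drives $\Delta$ to $C$, where one more phase in $I$ leaves it. The restrictions to $I$ of any two laws $P_C(\phi,\cdot)$ share a mass bounded below, by positivity and compactness. So any two $(n+1)$-step laws of the closed loop share a mass bounded below, and the $(n+1)$-step kernel is a strict contraction in total variation.
\end{proof}

Put $a(\Delta,\phi)=G_\Delta\chi(\phi)$ and $h=\chi+a$, so that $P_\Delta h=m+a$. The \emph{corrected detuning} is
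\[
Y=\Delta-\delta\,a(\Delta,\phi).
\]
Let $\phi'$ be the next phase, and let $\xi$ be the increment of $Y$ when saturation is ignored. We write $\EE_x$ for expectation given the present state $x=(\Delta,\phi)$. Always $|\xi|\le K\delta$. If $|\partial_\Delta a|\le J$ within distance $\delta$ of $\Delta$, then
\begin{equation}\label{eq:xi}
\xi=-\delta\big(h(\Delta,\phi')-a(\Delta,\phi)\big)+O(\delta^2J),\qquad\EE_x\xi=-\delta m(\Delta)+O(\delta^2J).
\end{equation}
With $a_0=a(0,\cdot)$ and $h_0=h(0,\cdot)$, we have $P_0h_0=a_0$. Define
\begin{equation}\label{eq:s}
s^2=\mu_0(h_0^2-a_0^2)=\mu_0\big(P_0(h_0^2)-(P_0h_0)^2\big).
\end{equation}
This is positive, because $h_0$ is continuous and not constant ($h_0-P_0h_0=\chi$).

\begin{lemma}\label{lem:var}
Consider a sequence of loops and of scales $\varrho\in(0,1]$ such that $\|G_\Delta\|\le K$ and $\|\partial_\Delta G_\Delta\|+\|\partial_\Delta\mu_\Delta\|\le K/\varrho$. Assume
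\[
\delta=o(\varrho),\qquad\EE_\infty|\Delta|=o(\varrho),\qquad\PP_\infty(|\Delta|>C-\delta)=o(\delta^2).
\]
Then $2\,\EE_\infty\big(\Delta m(\Delta)\big)=\delta\,(s^2+o(1))$.
\end{lemma}

\begin{proof}
Stationarity of $Y^2$ gives $2\EE_\infty(Y\xi)+\EE_\infty(\xi^2)=o(\delta^2)$, where the error comes from saturation. By \eqref{eq:xi} and $|m|\le K|\Delta|/\varrho$, we have $\EE_\infty(Y\xi)=-\delta\,\EE_\infty(\Delta m)+o(\delta^2)$.

In $a$, $m$, $G_\Delta$ and $\mu_\Delta$ we may replace $\Delta$ by $0$ at a cost $O(|\Delta|/\varrho)$, which is $o(1)$ in mean. Thus $\xi/\delta=a_0(\phi)-h_0(\phi')+o(1)$ and $\EE_xh_0(\phi')=a_0(\phi)+o(1)$, in mean. Since $\phi$ and $\phi'$ have the same law,
\[
\EE_\infty(\xi^2)=\delta^2\big(\EE_\infty f(\phi)+o(1)\big),\qquad f=h_0^2-a_0^2 .
\]
The same replacement in \eqref{eq:poisson} gives $\EE_\infty(f+G_0f)=\mu_0(f)+\EE_\infty(G_0f)+o(1)$. Hence $\EE_\infty f=s^2+o(1)$.
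\end{proof}

\section{Proof of theorems~\ref{thm:weak} and~\ref{thm:strong}}\label{sec:ptwo}

Step 1 describes the system with frozen detuning. Step 2 locates the stationary law, and step 3 computes its variance.

\subsection{Step 1: the frozen system}

In Bloch coordinates, \eqref{eq:master} reads
\begin{equation}\label{eq:bloch}
\dot x=-\Delta y-\tfrac x2+2\bar vz\cos\phi,\quad
\dot y=\Delta x-\tfrac y2-2\bar uz,\quad
\dot z=-1-z+2\bar uy-2\bar vx\cos\phi .
\end{equation}
The distance between two solutions decays at least like $e^{-t/2}$, which is (H1). If $\lambda_\Delta\equiv0$, then $\ket g\bra g$ solves \eqref{eq:master}, which is false for $\bar u>0$. This is (H2).

\paragraph{Weak fields.} Let $\bar v=\varsigma\bar u$, with $\varsigma$ in a compact subset of $(0,\infty)$. Both $\lambda_\Delta$ and $r_\Delta$ are even in $\bar u$, by conjugation with $\sigma_z$, and vanish at $\bar u=0$. With $H_{eg}=\bar u-\imath\bar v\cos\phi$, we have
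\[
\dot\rho_{eg}=-(\tfrac12+\imath\Delta)\rho_{eg}-\imath H_{eg}(1-2\rho_{ee}),\qquad
\dot\rho_{ee}=-\rho_{ee}+2\operatorname{Im}(H_{eg}\bar\rho_{eg}).
\]
To first order, the periodic solution has $\rho_{eg}=-\bar uA_\Delta$. To second order, $\rho_{ee}$ and $|\rho_{eg}|^2$ satisfy the same equation. Consequently, together with their derivatives in $\Delta$,
\begin{equation}\label{eq:weak}
\lambda_\Delta=\bar u^2|A_\Delta|^2+O(\bar u^4),\qquad G_\Delta=O(\bar u^2).
\end{equation}
By \eqref{eq:poisson}, $P_\Delta(\phi,\cdot)$ converges in total variation, uniformly in $(\Delta,\phi)$, to the law $\mu^0_\Delta$ with density proportional to $|A_\Delta|^2$.

Put $\varpi=\omega^2-\frac14-\Delta^2$. Expanding \eqref{eq:A} gives
\begin{equation}\label{eq:Amoments}
\av{|A_\Delta|^2\sin}=\frac{\varsigma\omega\Delta\,\varpi}{(\frac14+\Delta^2)(\varpi^2+\omega^2)},\qquad
\av{|A_\Delta|^2}=\frac1{\frac14+\Delta^2}+\frac{\varsigma^2(\frac14+\omega^2+\Delta^2)}{2(\varpi^2+\omega^2)},
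\end{equation}
\begin{equation}\label{eq:Asin2}
\av{|A_0|^2\sin^2}=2+\frac{\varsigma^2(1+12\omega^2)}{2(1+4\omega^2)^2}.
\end{equation}

\paragraph{The potential.} Call a family of kernels $P_\Delta$ \emph{regular} if it is continuous in $(\Delta,\phi)$ for total variation, has almost everywhere positive densities, and satisfies \eqref{eq:sym}. Both the true kernels and their weak-field limit are regular.

For a regular family, the operator $f\mapsto P_\Delta(e^{-p\chi}f)$ on $C(\TT)$ is compact. It maps nonzero nonnegative functions to strictly positive ones. By the Krein--Rutman theorem \cite[Theorem 19.3]{De}, its spectral radius is an algebraically simple eigenvalue with a strictly positive eigenfunction. A simple isolated eigenvalue and its eigenfunction depend continuously on a norm-continuous family of operators, and analytically on an analytic one \cite{Ka}. Hence the limit in \eqref{eq:Psi} exists, is continuous, is analytic in $p$, and satisfies
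\begin{equation}\label{eq:tilt}
c\,e^{n\Psi(\Delta,p)}\le\EE\,e^{-pS_n}\le K\,e^{n\Psi(\Delta,p)},
\end{equation}
uniformly in $n$ and the initial phase, and locally uniformly in $(\Delta,p)$.

The function $\Psi(\Delta,\cdot)$ is convex and vanishes at $0$. First-order perturbation gives $\partial_p\Psi(\Delta,0)=-m(\Delta)$. By \eqref{eq:N}, $\Psi\ge|p|/2-K$. Being analytic, $\Psi$ is therefore strictly convex in $p$. So $\Psi/p$ is strictly increasing and changes sign. Its zero $p_*(\Delta)$ is continuous and has the sign of $m(\Delta)$.

In the weak-field limit, \eqref{eq:Amoments} shows that $p^0(\Delta)$ has the sign of $\varpi$ for $\Delta>0$. It also shows that $m^0(\Delta)=\mu^0_\Delta(\sin)$ is asymptotic to $-c/\Delta$ at infinity. Hoeffding's inequality $\Psi\le-pm^0+p^2/2$ gives $|p^0|\ge2|m^0|$, so $U^0\to-\infty$. If $\omega>1/2$, then $U^0$ increases up to $\sqrt{\omega^2-1/4}$ and decreases afterwards, so it has a unique positive zero $C_*$, beyond that point. If $\omega\le1/2$, then $U^0$ decreases. In both cases the unique minimizer of $U^0$ on $[0,C]$ is $0$ if $C<C_*$, and $C$ if $C>C_*$.

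\begin{remark}\label{rem:sqrt2}
As $\varsigma\to0$, we have $p^0=4m^0+O(\varsigma^2)$ and $m^0=\varsigma\omega\Delta\varpi/(\varpi^2+\omega^2)+O(\varsigma^3)$, locally uniformly in $\Delta$. Hence
\[
\frac{U^0(x)}{\varsigma}\longrightarrow\omega\log\frac{(\omega^2-\frac14)^2+\omega^2}{(\omega^2-\frac14-x^2)^2+\omega^2},
\]
and $C_*^2\to2\omega^2-\frac12$ for $\omega>1/2$.
\end{remark}

\subsection{Step 2: concentration of the stationary law}

\begin{lemma}\label{lem:conc}
Consider a sequence of two-level loops with $\delta\to0$. Assume that their kernels converge in total variation, uniformly in $(\Delta,\phi)$, to a regular family with potential $U$. Then for every nonempty closed $E\subset[0,C]$,
\[
\limsup\ \delta\log\PP_\infty(|\Delta|\in E)\le\min_{[0,C]}U-\min_EU .
\]
\end{lemma}

\begin{proof}
Put $Z_N=|\Delta_N|$. Under both saturation rules, $|Z_{N+1}-Z_N|\le\delta$. Late in the sequence, from every state, each of the events $\chi(\phi')\ge\frac12$ and $\chi(\phi')\le-\frac12$ has probability at least some $c_0>0$. Fix $q>\max_{[0,C]}|p_*|$ with $c_0e^{q/2}\ge2$. Let $x_*$ minimize $U$ on $[0,C]$, and fix $\theta>0$.

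Suppose $x_*<C$. Choose a smooth function $p<p_*$ on $[0,C]$, equal to $-q$ near $C$, with $\int_0^C(p_*-p)\le\theta$. Put
\[
W(z)=\int_{x_*}^zp,\qquad F(z)=\int_{x_*}^{\max(z,x_*)}e^{W(y)/\delta}\,dy .
\]
For the limit kernel frozen at $\Delta=z$, define
\[
J_n(z,p)=\EE\int_0^{-S_n}e^{pt}\,dt=\frac{\EE\,e^{-pS_n}-1}p .
\]
This quantity increases with $p$. Given $z$, choose $p'\ne0$ with $p(z)<p'<p_*(z)$, so that $\Psi(z,p')/p'<0$. By \eqref{eq:tilt}, $J_n(z,p')$ tends to $-1/p'$ if $p'>0$, and to $-\infty$ if $p'<0$. This holds uniformly near $z$ and in the initial phase. By compactness, we can fix $n$ such that $J_n(z,p(z))\le-c$ for all $z\in[0,C]$ and all initial phases.

We now bound the mean of $F(Z_n)-F(Z_0)$ in three regions.

If $x_*+n\delta<Z_0<C-n\delta$, there is neither saturation nor change of sign during $n$ steps. By \eqref{eq:sym} we may take $\Delta_0>0$. The law of the $n$ phases is within $o(1)$ of that of the frozen limit chain. So the mean increment is
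\[
\delta e^{W(Z_0)/\delta}\big(J_n(Z_0,p(Z_0))+o(1)\big)\le-c\,\delta e^{W(Z_0)/\delta}.
\]

If $Z_0\ge C-n\delta$, then $p=-q$ along the path, and
\[
F(Z_n)-F(Z_0)=\frac\delta q\,e^{W(Z_0)/\delta}\big(1-e^{q(Z_0-Z_n)/\delta}\big).
\]
With probability at least $c_0^n$, each step lowers $Z$ by at least $\delta/2$. So the last exponential has mean at least $2$, and the same bound holds.

If $Z_0\le x_*+n\delta$, the increment is at most $F(x_*+2n\delta)\le K\delta$.

The stationary mean of the increment is zero. Hence $\EE_\infty(e^{W(Z)/\delta};Z\ge x_*)\le K$. Moreover $W\ge U-U(x_*)-\theta$ on $[x_*,C]$.

If $x_*>0$, argue in the same way on $[0,x_*]$. Take $p>p_*$, equal to $q$ near $0$, with $\int_0^C(p-p_*)\le\theta$, and take $F(z)=\int_{\min(z,x_*)}^{x_*}e^{W/\delta}$. Choosing $p'\ne0$ between $p_*(z)$ and $p(z)$ now gives $J_n\ge c$, and the interior mean increment is $-\delta e^{W(Z_0)/\delta}(J_n+o(1))$. For $Z_0\le n\delta$, use the event that each step raises $Z$ by at least $\delta/2$.

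Altogether, $\EE_\infty\exp\big((U(Z)-U(x_*)-\theta)/\delta\big)\le K$. Markov's inequality concludes the proof, since $\theta$ is arbitrary.
\end{proof}

\subsection{Step 3: the variance}

Apply lemma~\ref{lem:conc} with a constant sequence of kernels for theorem~\ref{thm:strong}, and with the limit $\mu^0_\Delta$ for theorem~\ref{thm:weak}. This proves the concentration statement and case 2 of both theorems.

In case 1, $\PP_\infty(|\Delta|>\theta)$ is exponentially small in $1/\delta$ for each $\theta>0$. So lemma~\ref{lem:var} applies with $\varrho=1$. Since $m(\Delta)=m'(0)\Delta+O(\Delta^2)$ and $m'(0)\ge c$,
\[
\EE_\infty(\Delta m)=m'(0)\VV\,(1+o(1))+o(\delta).
\]
Thus $\VV=\big(s^2/(2m'(0))+o(1)\big)\delta$. In the weak-field limit, $a_0\to0$ by \eqref{eq:weak}, and
\[
\frac{s^2}{2m'(0)}\longrightarrow\frac{\av{|A_0|^2\sin^2}}{2\,\partial_\Delta\av{|A_\Delta|^2\sin}\big|_{\Delta=0}} .
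\]
Formulas \eqref{eq:Amoments} and \eqref{eq:Asin2} give the stated constant. Both theorems are proved.\qed

\begin{proof}[Proof of corollary~\ref{cor:u}]
At $\bar v=0$, the equilibrium of \eqref{eq:bloch} has
\[
z_0=-\frac{\frac14+\Delta^2}{\frac14+\Delta^2+2\bar u^2},\qquad x_0=\frac{2\bar u\Delta z_0}{\frac14+\Delta^2}.
\]
Put $\nu=\frac12+\imath\omega$. To first order in $\bar v$, the coefficients of $e^{\imath\phi}$ solve
\[
\nu x_1+\Delta y_1=\bar vz_0,\qquad\nu y_1-\Delta x_1=-2\bar uz_1,\qquad(1+\imath\omega)z_1=2\bar uy_1-\bar vx_0 .
\]
Hence
\[
z_1=\frac{2\imath\omega\bar u\bar v\Delta}{(\frac14+\Delta^2+2\bar u^2)D},\qquad D=\nu^2+\Delta^2+\frac{4\bar u^2\nu}{1+\imath\omega},\qquad\re D=\Delta^2-\Gamma .
\]
The mean $\av{\lambda_\Delta\sin}$ is odd in $\Delta$ and in $\bar v$, so it equals $-\frac12\operatorname{Im}z_1+O(\bar v^3|\Delta|)$. In both cases of the corollary, for small $\bar v$, the ratio $m(\Delta)/\Delta$ therefore has the strict sign of $\Gamma-\Delta^2$ on $[-C,C]$.
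\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:rate}]
The remark on weak fields follows from \eqref{eq:weak} and \eqref{eq:Amoments}. Let $V=Y_+^2+2Y_-^2$. For small $\delta$, saturation does not increase $V$. Indeed $Y$ is an increasing function of $\Delta$, and for a reset from $-C$ to $C$ we have $(C+K\delta)^2\le2(C-K\delta)^2$. By \eqref{eq:xi},
\[
\EE V_{N+1}\le(1-c\delta)\,\EE V_N+K\delta^2,
\]
and the first bound follows. With variable gains, use $Y_N=\Delta_N-\delta_Na(\Delta_N,\phi_N)$. This adds a term $O(\delta_N-\delta_{N+1})=O(\delta_N^2)$ to the recursion, whose solution is $O(1/N)$ once $cB>1$.
\end{proof}

\section{Proof of theorem~\ref{thm:lambda}}\label{sec:plambda}

We work along a sequence as in the theorem, and all statements concern its late terms. Put $R=\sqrt{\Delta^2+\epsilon^2}$. Step 1 expands the jump rate near the dark resonance, and step 2 estimates the increments of $Y$. Steps 3 and 4 treat $\kappa=0$ and $\kappa>0$.

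\subsection{Step 1: the frozen system}

The subscript $0$ on $M$ and $L$ refers to $\Delta=\epsilon=0$. Let $Q=I-\ket d\bra d$. The operators $M_0$, $M_0^\dag$ and $L_0$ annihilate $\ket d$, and $e^{-tM_0}$ decays exponentially on the range of $Q$. The time to the first jump from $\ket b$ has the probability density $w(t)=|L_0e^{-tM_0}\ket b|^2$.

Its Laplace transform is $\hat w$. In the reduced model this is clear, since $w=e^{-t}$. In the full model, write $e^{-tM_0}\ket b=x\ket b-\imath y\ket e$. The claim follows by transforming
\[
(x^2)^{\cdot}=-2\Omega xy,\qquad(y^2)^{\cdot}=-y^2+2\Omega xy,\qquad(xy)^{\cdot}=-\tfrac12xy+\Omega(x^2-y^2).
\]

\begin{lemma}\label{lem:mix}
For small $\epsilon$, (H1) holds with constants independent of $\epsilon$ and $\omega$. At $\epsilon=0$, the rate $\lambda_\Delta$ does not depend on $\phi$ or $\omega$, and it is positive for $\Delta\ne0$.
\end{lemma}

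\begin{proof}
Let $\epsilon=0$, so that $\LL$ is constant. Suppose first $\Delta\ne0$. An eigenvector of $M$ in $\ker L$ would be an eigenvector of $H$ proportional to $\ket d$, and there is none. So, for every state $\rho$, the analytic function $j_\rho(t)=Le^{-tM}\rho e^{-tM^\dag}L^\dag$ is not identically zero. In particular the stationary rate is positive. Duhamel's formula gives
\[
e^{\LL}\rho\ge\int_0^1j_\rho(t)\,e^{(1-t)\LL}\rho_*\,dt .
\]
By compactness, $\int_0^1\min(j_\rho,j_{\rho'})$ is bounded below over all pairs of states. Hence $e^\LL$ is a strict contraction on traceless Hermitian matrices, for the trace norm.

If $\Delta=0$, the block $Q\rho Q$ evolves autonomously, and $Q\rho_*Q=\beta\ket b\bra b$. The jump rate $j$ solves $j=j_\rho+\beta\,w*j$, so it is integrable. Hence $Q\rho Q\to0$ and $\rho\to\ket d\bra d$.

Thus $\LL$ is exponentially stable on traceless matrices for each $\Delta$, and uniformly so for $|\Delta|\le C+1$. By Gronwall's lemma, this persists under a time-dependent perturbation of size $O(\epsilon)$.
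\end{proof}

\begin{lemma}\label{lem:expand}
Let $\tau=1$ in the reduced model and $\tau=1/(2\Omega)$ in the full one. Then
\begin{equation}\label{eq:expand}
\frac{\lambda_\Delta(\phi)}{\tau^2}=\frac{\Delta^2\sin^2(2\alpha)+\frac12\epsilon^2|\Theta|^2\big(1+\re(\zeta e^{2\imath\phi})\big)}{1-\beta}+2\epsilon\Delta\sin(2\alpha)\re\frac{\Theta e^{\imath\phi}}{1-\beta\hat w(\imath\omega)}+O(R^3).
\end{equation}
Moreover $\DD\ge c$ and $\re\FF\ge c$.
\end{lemma}

\begin{proof}
Subtract the scalar $\Delta\cos^2\alpha$ from $H$, and let $M_1$ be the part of $M$ linear in $(\Delta,\epsilon)$. Then $M_1\ket d$ is orthogonal to $\ket d$. Let $\psi_1=O(R)$ be the periodic solution, in the range of $Q$, of $\dot\psi_1+M_0\psi_1=-M_1\ket d$. Put $\psi=\ket d+\psi_1$. In components,
\[
\begin{array}{ll}
\text{reduced model:}&\dot\psi_b=-\frac12\psi_b-\frac\imath2(\Delta\sin2\alpha-\epsilon\cos\phi),\qquad L\psi=\psi_b-\imath\epsilon\cos\phi;\\[1mm]
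\text{full model:}&\dot\psi_b=-\imath\Omega\psi_e-\frac\imath2\Delta\sin2\alpha,\quad\dot\psi_e=-\frac12\psi_e-\imath\Omega\psi_b-\Omega\epsilon\cos\phi,\quad L\psi=\psi_e .
\end{array}
\]
Solving these equations gives, in both cases,
\[
|L\psi|^2=\tau^2\big(\Delta\sin2\alpha+\epsilon\re(\Theta e^{\imath\phi})\big)^2 .
\]

The defect $\mathsf e=\dot\psi+M\psi$ is $O(R^2)$. So $\psi\psi^\dag/|\psi|^2$ solves \eqref{eq:master} up to a traceless error $O(R^2)$. By (H1), the periodic state is $\psi\psi^\dag+\Sigma$ with $\Sigma=O(R^2)$, and
\[
\dot\Sigma=-M\Sigma-\Sigma M^\dag+\lambda_\Delta\rho_*-\mathsf e\psi^\dag-\psi\mathsf e^\dag .
\]
Since $Q\psi=O(R)$, the block $\Sigma_Q=Q\Sigma Q$ satisfies
\[
\dot\Sigma_Q=-M_0\Sigma_Q-\Sigma_QM_0^\dag+\beta\lambda_\Delta\ket b\bra b+O(R^3).
\]
Also $\lambda_\Delta=|L\psi|^2+L_0\Sigma_QL_0^\dag+O(R^3)$. Therefore
\[
\lambda_\Delta(\phi)=|L\psi|^2+\beta\int_0^\infty w(t)\lambda_\Delta(\phi-\omega t)\,dt+O(R^3).
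\]
The convolution has norm $\beta<1$. Inverting it on the harmonics $0$, $1$ and $2$ gives \eqref{eq:expand}.

We have $\DD=(1-\beta)\re X/|X|^2$, where $X=(1-\beta\hat w(\imath\omega))/\Theta$ is bounded along the sequence. In the reduced model,
\[
\re X=1-\frac\beta{2(1+\omega^2)}\ge\frac12 .
\]
In the full model, $\re X$ is affine in $\beta$ and equals $1/(4\Omega^2)$ at $\beta=0$. At $\beta=1$, put $k=4\Omega^2\le4$ and $t=\omega^2/\Omega^2$. Direct expansion gives
\[
\re X=\frac{k^2(t-4)(t^2-4)+k(5t^2-4t+8)+4t}{(1+kt)\big(k^2(4-t)^2+4kt\big)} .
\]
Only the first term of the numerator can be negative, and only for $2<t<4$. There,
\[
k(4-t)(t-2)(t+2)\le4(t+2)<5t^2-4t+8 .
\]
So $\re X>0$ for all $\beta\in[0,1]$.

Finally, $\re\big(z/(1-\beta z)\big)\ge-1/(1+\beta)$ for $|z|\le1$. Since $\beta'\le\beta$, we get $\re\FF\ge(1-\beta)/(1+\beta)$.
\end{proof}

The two lemmas give $cR^2\le\av{\lambda_\Delta}\le KR^2$ for $|\Delta|\le C+1$, hence (H2). They also give $\lambda_\Delta=O(R^2)$, with first derivatives $O(R)$ in $(\Delta,\epsilon)$.

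Changing the sign of $\epsilon$ shifts $\phi$ by $\pi$. Together with \eqref{eq:sym}, this shows that $\av{\lambda_\Delta}$ is even in $\Delta$ and that $\av{\lambda_\Delta\chi}=\epsilon\Delta\,\ell(\Delta,\epsilon)$. Here $\ell$ is even in $\Delta$ and has bounded derivatives. By \eqref{eq:expand}, $\ell(0,0)=\tau^2\sin^2(2\alpha)\DD/(1-\beta)\ge c$. From $m=\epsilon\Delta\ell/\av{\lambda_\Delta}$ and \eqref{eq:Gbound}, we obtain, for some $\Delta_1>0$,
\begin{gather}
|m|\le K\frac{\epsilon|\Delta|}{R^2},\qquad|\partial_\Delta a|\le K\Big(1+\frac\epsilon{R^2}\Big),\qquad\|\partial_\Delta\mu_\Delta\|+\|\partial_\Delta G_\Delta\|\le\frac KR,\label{eq:m1}\\
\Delta m\ge c\,\frac{\epsilon\Delta^2}{R^2}\quad\text{for }|\Delta|\le\Delta_1,\label{eq:m2}\\
m=m'(0)\Delta+O\Big(\frac{|\Delta|^3}{\epsilon R^2}\Big),\qquad\epsilon m'(0)=\frac{2\DD\sin^2(2\alpha)}{|\Theta|^2}+O(\epsilon),\label{eq:m3}\\
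\Delta m=\epsilon\big(\DD+O(R+\epsilon/R)\big),\qquad\lambda_\Delta/\av{\lambda_\Delta}=1+O(\epsilon/R).\label{eq:m4}
\end{gather}

We also need the limit of $G_\Delta$. At $\Delta=\epsilon=0$, the function $r_\Delta$ reduces to a function $r^0(t)$ that solves $\eta r^0=\beta'w+\beta\,w*(\eta r^0)$. Put
\[
G^0f(\phi)=\eta\int_0^\infty r^0(t)\big(f(\phi+\omega t)-\av f\big)\,dt,\qquad a_1=G^0\chi,\qquad h_1=\chi+a_1 .
\]
Then $G_\Delta=G^0+O(R+\epsilon/R)$. Since $m(0)=\av\chi=0$, we also have $a_0=a_1+O(\epsilon)$. The equation for $r^0$ gives $\chi+2a_1=\sin(2\alpha)\re(\bar\FF e^{\imath\phi})$, so
\begin{equation}\label{eq:h1}
h_1^2-a_1^2=\tfrac12\sin^2(2\alpha)\re\big(\FF+\bar\FF e^{2\imath\phi}\big).
\end{equation}

\subsection{Step 2: conditional evolution of the corrected detuning}

Property \eqref{eq:N} holds uniformly along the sequence. In the reduced model, $\rho_c\ge cI$, and the no-jump part of \eqref{eq:delay} gives $\tilde\rho_t\ge ce^{-2t}I$. The delay density is then at least $ce^{-2t}$, so the phase density is bounded below. In the full model $\omega$ is fixed. The delay density over one period is continuous in $(\Delta,\epsilon,\phi)$ up to $\epsilon=0$ and analytic in $t$. It is not identically zero, because $\rho_c\ge c\ket b\bra b$ and $\bra eH\ket b\ne0$. The compactness argument of lemma~\ref{lem:chain} applies.

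\begin{lemma}\label{lem:incr}
We have $s^2\ge c$. There is $c_1>0$ such that, whenever $\delta\le c_1R$,
\begin{equation}\label{eq:incr}
|\EE_x\xi|\le K\frac{\delta(\epsilon+\delta)}R,\qquad
Y\EE_x\xi=-\delta\Delta m+O\big(\delta^2(R+\epsilon/R)\big),\qquad
\EE_x\xi^2\ge c\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two estimates follow from \eqref{eq:xi}, \eqref{eq:m1} and $|Y|\le KR$.

The density of $\mu_\Delta$ is bounded, so $\|\chi-m\|_{L^2(\mu_\Delta)}\ge c$. For any constant $t$ we have $\chi-m=(I-P_\Delta)(h-t)$, and $P_\Delta$ is a contraction of $L^2(\mu_\Delta)$. Hence $\av{(h-t)^2}\ge c$. Take $t=a(\Delta,\phi)$. Since $h$ and $a$ are bounded, $|h-t|\ge c$ on a set of Lebesgue measure at least $c$. By \eqref{eq:N},
\[
\EE_x\big(h(\Delta,\phi')-a(\Delta,\phi)\big)^2\ge c .
\]
This gives $s^2\ge c$. With \eqref{eq:xi}, it gives the last estimate for $c_1$ small.
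\end{proof}

The error signal may point outward far from resonance. We compensate with a test function that is concave there. Take $k\ge1$ with $k\delta\to0$, take $0<y_0\le\min(C,\Delta_1)/6$, and let $q=q_0(1+\epsilon/\delta)$. Put
\[
f(y)=\min\big\{(y/y_0)^k,\ e^{-q(y-y_0)}\big\},\qquad F(y)=\int_0^{y_+}f,\qquad V=F(Y)+2F(-Y).
\]

Saturation does not increase $V$. For the nearest-endpoint rule, this holds because $Y$ increases with $\Delta$ near $\pm C$. For a reset from $-C$ to $C$, it follows from
\[
F(C+K\delta)-F(C-K\delta)\le2K\delta\le\frac{y_0}{k+1}=F(y_0)\le F(C-K\delta).
\]

Write $y=|Y|$, and let $\iota$ be $1$ for $Y>0$ and $2$ for $Y<0$. Suppose that $k\delta/y$ is small. Within one step of $y$, the function $f$ then changes by a factor close to $1$. On that range $f'\le2kf(y)/y$, and $f'\le-qf(y)/2$ if $y\ge2y_0$. Taylor's formula gives
\begin{equation}\label{eq:inner}
\EE_xV_1-V_0\le\iota\,\frac{f(y)}y\big(Y\EE_x\xi+k\,\EE_x\xi^2\big).
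\end{equation}
For $y\ge2y_0$ it gives the bound $\iota f(y)(|\EE_x\xi|-\frac q4\EE_x\xi^2)$. By \eqref{eq:incr}, we can fix $q_0$, depending on $y_0$, so that
\begin{equation}\label{eq:outer}
\EE_xV_1-V_0\le-\delta(\epsilon+\delta)f(y)\qquad\text{for }y\ge2y_0 .
\end{equation}

\subsection{Step 3: the case $\kappa=0$}

Here $\delta\le c_1R$ everywhere. Take $k=\theta\epsilon/\delta\to\infty$, with $\theta$ a small constant.

For $\epsilon\le y\le2y_0$, estimates \eqref{eq:m2} and \eqref{eq:incr} give $Y\EE_x\xi\le-c\delta\epsilon$, while $k\,\EE_x\xi^2\le K\theta\delta\epsilon$. By \eqref{eq:inner} and \eqref{eq:outer}, for $\theta$ small,
\[
\EE_xV_1-V_0\le-c\,\delta\epsilon f(y)\qquad\text{for all }y\ge\epsilon .
\]
For $y\le\epsilon$, the increment is at most $K\delta(2\epsilon/y_0)^k$. For $y\ge y_0$ we have $f(y)\ge e^{-qC}$, and $q\le Kk$. Stationarity yields
\begin{equation}\label{eq:tail}
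\PP_\infty(|Y|\ge y_0)\le K\epsilon^{-1}e^{qC}(2\epsilon/y_0)^k\le\epsilon^{k/2}\le\delta^6 .
\end{equation}
The last inequality holds because $\delta=\theta\epsilon/k$ and $k\to\infty$.

For $|Y|\le y_0$ and $j=1,2$, estimates \eqref{eq:m2} and \eqref{eq:incr} give
\[
\EE_x(Y+\xi)^{2j}-Y^{2j}\le-c\,\delta\epsilon\frac{\Delta^{2j}}{R^2}+K\delta^2(\Delta^2+\delta^2)^{j-1}.
\]
Put $I_j=\EE_\infty(\Delta^{2j}/R^2)$. Stationarity and \eqref{eq:tail} imply
\[
I_1\le K\frac\delta\epsilon,\qquad I_2\le K\frac\delta\epsilon(\VV+\delta^2).
\]
Since $\VV=I_2+\epsilon^2I_1$ and $\delta/\epsilon\to0$, we get $\VV\le K\epsilon\delta$ and then $I_2\le K\delta^2$.

Lemma~\ref{lem:var} now applies with $\varrho=\epsilon$. By \eqref{eq:m3},
\[
\EE_\infty(\Delta m)=m'(0)\VV+O(I_2/\epsilon)=m'(0)\VV+o(\delta).
\]
By \eqref{eq:expand}, the density of $\mu_0$ relative to the uniform law is $1+\re(\zeta e^{2\imath\phi})+O(\epsilon)$. With \eqref{eq:h1}, this gives
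\[
s^2=\tfrac14\sin^2(2\alpha)\re\big(\FF(2+\zeta)\big)+O(\epsilon).
\]
Inserting $m'(0)$ from \eqref{eq:m3}, we find $\VV=(\sigma^2+o(1))\epsilon\delta$. The bound $s^2\ge c$ shows that $\sigma^2>0$. This proves case 1.

\subsection{Step 4: the case $\kappa>0$}

Now $\epsilon\le K\delta$. Put $\nu=\kappa_*/\kappa$ and $s_1^2=\frac12\sin^2(2\alpha)\re\FF$. Then $\DD/\kappa=\nu s_1^2/2+o(1)$.

\begin{lemma}\label{lem:nstep}
Let $\theta>0$. Take $n$ large, and then $B$ large and $y_0$ small. For $B\delta\le|Y_0|\le3y_0$, the increment $\Xi=Y_n-Y_0$ satisfies
\[
\big|Y_0\,\EE_x\Xi+\tfrac12\nu s_1^2\,n\delta^2\big|\le\theta n\delta^2,\qquad
\big|\EE_x\Xi^2-s_1^2\,n\delta^2\big|\le\theta n\delta^2 .
\]
\end{lemma}

\begin{proof}
No saturation occurs during the $n$ steps. Along them, $R+(\epsilon+\delta)/R=O(\vartheta)$, where $\vartheta=y_0+1/B$. By \eqref{eq:incr} and \eqref{eq:m4},
\[
Y_0\,\EE_x\Xi=-n\delta\epsilon\DD+O(n^2\delta^2\vartheta),
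\]
which gives the first estimate.

The $j$th increment equals $\delta\big(a_1(\phi_{j-1})-h_1(\phi_j)+O(\vartheta)\big)$, and its conditional mean is $O(\delta\vartheta)$. Hence
\[
\delta^{-2}\,\EE_x\Xi^2=\sum_{j=1}^n\EE_x\big(h_1(\phi_j)^2-a_1(\phi_{j-1})^2\big)+O(n^2\vartheta).
\]
For bounded $g$, identity \eqref{eq:poisson} reads $P_\Delta(g+G^0g)=\av g+G^0g+O(\vartheta)$. By telescoping,
\[
\sum_{j=1}^n\EE_xg(\phi_j)=n\av g+O(1+n\vartheta).
\]
Take $g=h_1^2-a_1^2$, whose mean is $s_1^2$ by \eqref{eq:h1}. We obtain $\delta^{-2}\EE_x\Xi^2=ns_1^2+O(1+n^2\vartheta)$.
\end{proof}

\paragraph{Upper bound.} Suppose $\nu>1$, and fix $k\in(1,\nu)$ with $k\le3$. Use the function $V$ of step 2, where $q$ is now bounded. Take $\theta$ small compared with $\nu-k$.

For $B\delta\le y\le3y_0$ and $B$ large, $f'\le(1+\theta)kf(y)/y$ on the range reached in $n$ steps. Lemma~\ref{lem:nstep} gives
\[
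\EE_xV_n-V_0\le\iota\,n\delta^2\frac{f(y)}y\Big(\frac{s_1^2}2(k-\nu)+K\theta\Big)\le-c\,\delta^2y^{k-1}.
\]
For $y\ge3y_0$, the same bound follows by applying \eqref{eq:outer} $n$ times. For $y\le B\delta$, we have $V_n\le K\delta^{k+1}$. Stationarity gives $\EE_\infty|Y|^{k-1}\le K\delta^{k-1}$. Since $k\le3$,
\begin{equation}\label{eq:up}
\VV\le K\delta^{k-1}.
\end{equation}

\paragraph{Lower bound.} Fix $k>\nu$, take $\theta$ small compared with $k-\nu$, and put $y_1=B\delta$. Now let $F$ be even and nonnegative, with $F(0)=0$ and $F'(y)=(y^k-y_1^k)_+$ on $[0,2y_0]$. Continue it with bounded second derivative so that it is constant beyond $3y_0$. Saturation then has no effect on $F(Y)$. Let $K_1$ be such that $|Y|$ moves by at most $K_1\delta$ in one step. We bound $\EE_xF(Y_n)-F(Y_0)$ from below in four regions.
\begin{itemize}
\item If $y\le y_1$, it is nonnegative, since $F(Y_0)=0$.
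\item If $y_1\le y\le y_1+K_1n\delta$, then $F'(y)\le Kn\delta y_1^{k-1}$. So the first-order term is at least $-Kn^2\delta^2y_1^{k-1}/B$. The Taylor remainder is nonnegative, by convexity. By \eqref{eq:N}, with probability at least $c^n$ every step raises $|\Delta|$ by at least $\frac12\delta\sin2\alpha$. For large $n$ this raises $|Y|$ by at least $\delta$, and the remainder is then at least $c\delta^2y_1^{k-1}$. The total is nonnegative once $B$ is large compared with $n^2c^{-n}$.
\item If $y_1+K_1n\delta\le y\le y_0$, we have $0\le F'(y)\le y^k$, and $F''\ge(1-\theta)ky^{k-1}$ on the range reached. Lemma~\ref{lem:nstep} gives the lower bound
\[
n\delta^2y^{k-1}\Big(\frac{s_1^2}2(k-\nu)-K\theta\Big)\ge c\,\delta^2y^{k-1}.
\]
\item If $y\ge y_0$, it is at least $-K\delta^2$, by \eqref{eq:incr}.
\end{itemize}
Stationarity gives
\[
\EE_\infty\big(|Y|^{k-1};\ 2y_1\le|Y|\le y_0\big)\le K\,\PP_\infty(|Y|>y_0).
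\]
From any state, a bounded number of outward steps brings $|Y|$ above $2y_1$. So $\PP_\infty(|Y|\ge2y_1)\ge c$ by \eqref{eq:N}. It follows that $\PP_\infty(|Y|>y_0)\ge c\delta^{(k-1)_+}$, and therefore
\begin{equation}\label{eq:low}
\VV\ge c\,\delta^{(k-1)_+},\qquad\VV\ge c\,\delta^2 .
\end{equation}

If $\nu>3$, take $k=3$ in \eqref{eq:up} and use the second bound of \eqref{eq:low}. If $1\le\nu\le3$, let $k$ tend to $\nu$ in \eqref{eq:up} and \eqref{eq:low}; for $\nu=1$ the upper bound is simply $\VV\le C^2$. If $\nu<1$, take $k\in(\nu,1)$ in \eqref{eq:low}. These are cases 2, 3 and 4, and the theorem is proved.\qed

\section{Concluding remark}

The loops of \cite{MR} need neither a perfect detector nor a dead time. For the two-level atom, what limits them in the long run is the height of the potential, not the sign of the error signal. For the $\Lambda$-system, it is the ratio of the gain to the modulation depth. We have not treated the borderline $C=C_*$, nor a nonzero one-photon detuning in the full model, where the symmetry \eqref{eq:sym} is lost. Our stationary results also give no useful bound on the locking time when the loop starts where the error signal points outward.

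\end{document}
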